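\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Hi}{\mathcal H}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\di}{\mathrm d}
\DeclareMathOperator{\Ran}{Ran}
\def\norm#1{\left \| #1 \right \|}

\begin{document}
\title[A short proof of the SOT adiabatic theorem]{A short proof of the
strong operator topology adiabatic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the adiabatic theorem of Elgart and Schenker for a
weakly perturbed Hamiltonian with arbitrary spectrum. The evolution is
replaced by a product of a fixed number of autonomous ones. Norm convergence
for continuous functions vanishing at infinity then follows from conservation
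of energy, and eigenvalues, even embedded and infinitely degenerate ones, are
handled by one approximate eigenvector. Strong convergence is obtained for
every bounded function with countably many discontinuities.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives an elementary proof of the main theorem of Elgart and
Schenker \cite{ES}, an adiabatic theorem in which nothing is assumed about
the spectrum of the Hamiltonian.

Adiabatic theorems say that a slowly driven quantum system stays close to the
spectral subspace in which it starts. The classical results of Born and Fock
\cite{BF} and Kato \cite{Ka} concern isolated eigenvalues. For eigenvalues of
finite multiplicity the gap condition was removed by Bornemann \cite{Bo} and
by Avron and Elgart \cite{AE}, whose proof was simplified by Teufel
\cite{Te}. Avron, Fraas, Graf and Grech \cite{AFGG} later proved a gapless
theorem, with strong convergence, for a differentiable family of eigenspaces
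of any dimension.

The theorem of \cite{ES} treats the whole spectrum at once. Let $H_o$ be a
self-adjoint operator on a Hilbert space $\Hi$, and let $\Lambda(s)$,
$s\in[0,1]$, be bounded and self-adjoint. The system evolves for a long time
$\tau$ under the Hamiltonian $H_o+\tau^{-1}\Lambda(t/\tau)$. In the scaled
time $s=t/\tau$ its evolution solves
\begin{equation}\label{eq:IVP}
\im\,\dot W_\tau(s)\ =\ \bigl(\tau H_o+\Lambda(s)\bigr)W_\tau(s)\;,
\qquad W_\tau(0)\ =\ \1\;.
\end{equation}
The assertion is that $W_\tau(s)f(H_o)W_\tau^\dag(s)\to f(H_o)$ as
$\tau\to\infty$. This holds in norm for continuous $f$ vanishing at infinity,
and in the strong operator topology (SOT) for a class of $f$ which includes
all functions of bounded variation. The difficult case is that of a function
which jumps at an eigenvalue of $H_o$.

The argument in \cite{ES}, which is the only proof of the full statement
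known to us, begins by making $\Lambda$ smooth. It differentiates the
resolvent along the evolution and estimates the Dyson series term by term
twice, once at an eigenvalue and once across a spectral interval. The second
estimate uses a contour integral, a commutator equation and an energy cutoff.
A Stieltjes integration by parts then leads to functions of bounded variation.

We make $\Lambda$ piecewise constant instead. Then $W_\tau(s)$ is a product
of exponentials, the number of which does not depend on $\tau$, and from that
point on the proof contains no time derivative and no time integral. Each
factor conserves its own energy, which gives the norm statement. At an
eigenvalue we approximate once more, so that each value of $\Lambda$,
compressed to the eigenspace, has finite spectrum. However large the
eigenspace is, only finitely many vectors then have to be followed, and each
factor multiplies the relevant ones by phases, up to a small error.

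Several ingredients are borrowed. The stability estimate
\eqref{eq:stability}, the use of resolvent convergence for continuous $f$,
and the separate treatment of eigenvalues all appear in \cite{ES}.
Lemma~\ref{lem:phase} below is a special case of the strong coupling limit,
which for semigroups goes back to Kurtz \cite{Ku}; see \cite{BFGY} for norm
bounds in the presence of gaps. We prove it directly, with a regularized
resolvent of the kind used in \cite{Te}. Time discretization was used for the
gapped adiabatic theorem by Ambainis and Regev \cite{AR}, but there the mesh
tends to zero at fixed $\tau$, while here it stays fixed as $\tau\to\infty$.
What we contribute is the reduction of the whole theorem to autonomous
evolutions and finitely many eigenvectors.

Section~\ref{sec:thm} states the theorem and proves its first part, and
Sections~\ref{sec:SOT} and~\ref{sec:partition} prove the second. The last two
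sections are not needed for the proof. Section~\ref{sec:example} explains the
meaning of the integrability hypothesis by an example, and
Section~\ref{sec:schr} recovers the second theorem of \cite{ES}, on pure
point spectrum.

\section{The theorem and what conservation of energy gives}\label{sec:thm}

We write $C_b$ for the bounded continuous functions $\R\to\C$, $C_o$ for the
continuous functions vanishing at $\pm\infty$, and $BV$ for the functions of
bounded variation. A family $\Lambda$ is \emph{$L^1$ in norm} if it is
Bochner integrable for the operator norm. Equivalently, it is a limit of step
functions in the norm $\norm{\Lambda}_1=\int_0^1\norm{\Lambda(s)}\di s$.

As usual, eq.~\eqref{eq:IVP} is understood in integrated form:
$\Omega_\tau(s)=\e^{\im\tau sH_o}W_\tau(s)$ is the strongly continuous
unitary family satisfying, for all $\psi\in\Hi$,
\begin{equation}\label{eq:mild}
\Omega_\tau(s)\psi\ =\ \psi-\im\int_0^sK_\tau(r)\Omega_\tau(r)\psi\,\di r\;,
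\qquad K_\tau(r)\ =\ \e^{\im\tau rH_o}\Lambda(r)\e^{-\im\tau rH_o}\;.
\end{equation}

\begin{thm}\label{thm:main}
Let $H_o$ be self-adjoint, let $\Lambda$ be a self-adjoint family which is
$L^1$ in norm, and let $W_\tau$ solve \eqref{eq:IVP}. The limit
\begin{equation}\label{eq:limit}
\lim_{\tau\to\infty}W_\tau(s)f(H_o)W_\tau^\dag(s)\ =\ f(H_o)\;,
\quad\text{uniformly in }s\in[0,1]\;,
\end{equation}
holds
\begin{enumerate}
\item in norm, if $f\in C_o$;
\item in the SOT, if $f$ is a bounded Borel function with at most countably
many discontinuities, and in particular if $f=g+h$ with $g\in C_b$ and
$h\in BV$.
\end{enumerate}
\end{thm}

\noindent\emph{Remarks.}
\begin{enumerate}
\item Uniform convergence $A_\tau(s)\to A$ in the SOT means that
$\sup_s\norm{A_\tau(s)\psi-A\psi}\to0$ for each $\psi\in\Hi$. For uniformly
bounded operators it is enough to check this on a set with dense linear span.
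\item With $f=g+h$ in part (2), this is Theorem~1 of \cite{ES}. Such an $f$
is covered because a function in $BV$ is bounded and has at most countably
many discontinuities.
\item The theorem asserts no rate of convergence. We do not reprove the
$O(1/\tau)$ bounds which \cite{ES} obtains along the way for differentiable
$\Lambda$.
\end{enumerate}

\medskip
\emph{From now on, limits are taken as $\tau\to\infty$ and are uniform in
$s\in[0,1]$.}
\medskip

Since $WAW^\dag-A=W[A,W^\dag]$ for unitary $W$, eq.~\eqref{eq:limit} is
equivalent, in either topology, to
\begin{equation}\label{eq:comm}
[f(H_o),W_\tau^\dag(s)]\ \longrightarrow\ 0\;.
\end{equation}

We first reduce to step functions. Let $\tilde\Lambda$ be a second family,
and mark the associated objects with a tilde. By \eqref{eq:mild}, the
function $s\mapsto\langle\tilde\Omega_\tau(s)\phi,\Omega_\tau(s)\psi\rangle$
is absolutely continuous with derivative
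$\im\langle\tilde\Omega_\tau\phi,(\tilde K_\tau-K_\tau)\Omega_\tau\psi\rangle$.
Integrating gives
\begin{equation}\label{eq:stability}
\|W_\tau(s)-\tilde W_\tau(s)\|\ =\
\|\tilde\Omega_\tau^\dag(s)\Omega_\tau(s)-\1\|\ \le\
\|\Lambda-\tilde\Lambda\|_1
\end{equation}
for all $\tau$ and $s$. Hence it suffices to prove \eqref{eq:comm} when
$\Lambda$ takes constant self-adjoint values $B_1,\dots,B_n$ on consecutive
intervals $I_1,\dots,I_n$ partitioning $[0,1]$. We assume this through
Section~\ref{sec:partition}. Then
\begin{equation}\label{eq:product}
W_\tau^\dag(s)\ =\ T_1\cdots T_n\;,\qquad
T_j\ =\ \e^{\im t_j(\tau H_o+B_j)}\;,
\end{equation}
where $t_j\in[0,1]$ is the length of $I_j\cap[0,s]$. Neither $n$ nor the
$B_j$ depend on $\tau$ or $s$.

\begin{proof}[Proof of part (1)]
The unitary $T_j$ commutes with $f(H_o+B_j/\tau)$. Therefore, by the Leibniz
rule,
\begin{equation}
\norm{[f(H_o),W_\tau^\dag(s)]}\ \le\ \sum_{j=1}^n\norm{[f(H_o),T_j]}
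\ \le\ 2\sum_{j=1}^n\norm{f(H_o)-f(H_o+B_j/\tau)}\;.
\end{equation}
For $f(x)=(x\pm\im)^{-1}$, the $j$th norm on the right is at most
$\norm{B_j}/\tau$ by the resolvent identity. The functions for which it tends
to zero form a closed subalgebra of $C_o$, and this subalgebra is all of
$C_o$ by the Stone--Weierstrass theorem.
\end{proof}

\section{SOT convergence on spectral subspaces}\label{sec:SOT}

For a Borel set $J\subset\R$, let $P_J=\chi(H_o\in J)$ and $\bar P_J=\1-P_J$.
Part (2) reduces to showing that states do not leak out of two kinds of
spectral subspace.

\begin{lemma}\label{lem:reduction}
Suppose that
\begin{equation}\label{eq:leak}
\bar P_J\,W_\tau^\dag(s)\,\psi\ \longrightarrow\ 0
\qquad\text{for all }\psi\in\Ran P_J\;,
\end{equation}
whenever $J$ is a bounded open set or a single point. Then \eqref{eq:comm}
holds in the SOT for every $f$ as in part (2).
\end{lemma}

This lemma is proved in Section~\ref{sec:partition}. Here we verify
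\eqref{eq:leak}.

Let $J$ be bounded and open. The function
$d(x)=\operatorname{dist}(x,\R\setminus J)$ belongs to $C_o$ and is nonzero
exactly on $J$. Thus $\bar P_J\,d(H_o)=0$, and the range of $d(H_o)$ is dense
in $\Ran P_J$. For $\psi=d(H_o)\phi$, part (1) gives
\begin{equation}
\bar P_J\,W_\tau^\dag(s)\,\psi\ =\ \bar P_J\,[W_\tau^\dag(s),d(H_o)]\,\phi
\ \longrightarrow\ 0\;,
\end{equation}
and \eqref{eq:leak} follows by density.

Now let $J=\{E\}$, and write $P$ and $\bar P$ for $P_J$ and $\bar P_J$. For a
single factor of \eqref{eq:product} we use first order perturbation theory,
in the following form.

\begin{lemma}\label{lem:phase}
Let $B$ be bounded and self-adjoint. If $\phi\in\Ran P$ and
$PB\phi=\lambda\phi$ with $\lambda\in\R$, then
\begin{equation}
\sup_{|t|\le1}\norm{\e^{\im t(\tau H_o+B)}\phi-\e^{\im t(\tau E+\lambda)}\phi}
\ \longrightarrow\ 0\;.
\end{equation}
\end{lemma}

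\begin{proof}
Subtracting constants from $H_o$ and $B$, we may take $E=\lambda=0$. Put
$\eta=(\tau H_o+\im)^{-1}B\phi$. If $\mu$ is the spectral measure of $H_o$
for the vector $B\phi$, then by dominated convergence
\begin{equation}
\norm{\eta}^2\ =\ \int\frac{\di\mu(x)}{1+\tau^2x^2}
\ \longrightarrow\ \mu(\{0\})\ =\ \norm{PB\phi}^2\ =\ 0\;.
\end{equation}
Let $A=\tau H_o+B$. From $H_o\phi=0$ and $\tau H_o\eta=B\phi-\im\eta$ we get
$A(\phi-\eta)=(\im-B)\eta$. Since $|\e^{\im tx}-1|\le|x|$ for $|t|\le1$,
\[
\norm{(\e^{\im tA}-\1)\phi}\ \le\ \norm{A(\phi-\eta)}+2\norm{\eta}
\ \le\ (3+\norm{B})\norm{\eta}\ \longrightarrow\ 0\;.\qedhere
\]
\end{proof}

Let $C_j$ be the restriction of $PB_jP$ to $\Ran P$. \emph{We may assume that
each $C_j$ has finite spectrum.} Indeed, adding
$(\delta\lfloor C_j/\delta\rfloor-C_j)P$ to $B_j$ replaces $C_j$ by
$\delta\lfloor C_j/\delta\rfloor$, whose spectrum is finite. By
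\eqref{eq:stability} this changes $W_\tau(s)$ by at most $\delta$, for all
$\tau$ and $s$, and $\delta>0$ is arbitrary.

We now show by induction on $k=0,\dots,n$ that
\begin{equation}\label{eq:induction}
\bar P\,T_1\cdots T_k\,\psi\ \longrightarrow\ 0
\qquad\text{for all }\psi\in\Ran P\;.
\end{equation}
The case $k=0$ is $\bar P\psi=0$. For $k\ge1$, every $\psi\in\Ran P$ is a
finite sum of eigenvectors of $C_k$, so we may suppose that
$C_k\psi=\lambda\psi$. Then
\begin{equation}
\norm{\bar P\,T_1\cdots T_k\psi}\ \le\ \norm{\bar P\,T_1\cdots T_{k-1}\psi}
+\norm{T_k\psi-\e^{\im t_k(\tau E+\lambda)}\psi}\;.
\end{equation}
The first term tends to zero by the induction hypothesis, and the second by
Lemma~\ref{lem:phase}. The case $k=n$ of \eqref{eq:induction} is
\eqref{eq:leak} for $J=\{E\}$.

\section{Partitioning the energy axis and the proof of
Lemma~\ref{lem:reduction}}\label{sec:partition}

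Fix $\epsilon>0$. List as $O_1,O_2,\dots$ the open intervals with rational
endpoints on which $f$ oscillates by at most $\epsilon$. The sets
$O_k\setminus\bigcup_{l<k}\overline{O_l}$ are bounded, open and disjoint.
They cover every irrational point at which $f$ is continuous, since such a
point lies in a first $O_k$ and is not an endpoint of any $O_l$. Only
countably many points are left over. Thus $\R$ has a countable partition into
bounded open sets and single points, on each of which $f$ oscillates by at
most $\epsilon$.

On each member $J$ of the partition, let $f_\epsilon$ be a constant $c_J$
chosen among the values of $f$ on $J$. For $\psi\in\Ran P_J$,
eq.~\eqref{eq:leak} gives
\begin{equation}
[f_\epsilon(H_o),W_\tau^\dag(s)]\,\psi\ =\
\bigl(f_\epsilon(H_o)-c_J\bigr)\,\bar P_J\,W_\tau^\dag(s)\,\psi
\ \longrightarrow\ 0\;.
\end{equation}
The partition is countable, so these vectors span a dense subspace of $\Hi$,
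and the commutator tends to zero on every vector. As
$|f-f_\epsilon|\le\epsilon$,
\begin{equation}
\limsup_{\tau\to\infty}\ \sup_{s\in[0,1]}
\norm{[f(H_o),W_\tau^\dag(s)]\,\psi}\ \le\ 2\epsilon\norm{\psi}
\qquad\text{for all }\psi\in\Hi\;.
\end{equation}
Letting $\epsilon\to0$ proves Lemma~\ref{lem:reduction} and completes the
proof of Theorem~\ref{thm:main}. \qed

\section{Why measurability in norm is needed -- an example}
\label{sec:example}

In \cite{ES} the hypothesis ``$L^1$ in norm'' is written as
$\int_0^1\norm{\Lambda(s)}\di s<\infty$. Measurability in norm is implicit
there: the proof approximates $\Lambda$ in $\norm{\cdot}_1$ by smooth
families, which is possible exactly when $\Lambda$ is Bochner integrable. No
generality is lost by our reading, because both parts of the theorem can fail
for a family which is merely bounded and strongly continuous. To see this we
adapt the translation model from the last section of \cite{ES}.

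Let $H_o=\im\,\di/\di x$ on $L^2(\R)$, and let $\Lambda(s)$ be multiplication
by the function
\begin{equation}
\Lambda(x,s)\ =\ \cos\bigl(x-k!\,(1-s)\bigr)
\qquad\text{for }(k-1)!\le x<k!\;,\quad k=2,3,\dots\;,
\end{equation}
extended by zero to $x<1$. This family is strongly continuous and
$\norm{\Lambda(s)}\le1$. The operator $K_\tau(r)$ is multiplication by
$\Lambda(x-\tau r,r)$, so \eqref{eq:mild} is solved by an exponential, and
\begin{equation}
W_\tau^\dag(1)\ =\ \e^{\im\tau H_o}\,\e^{\im\theta_\tau(x)}\;,\qquad
\theta_\tau(x)\ =\ \int_0^1\Lambda\bigl(x+\tau(1-r),r\bigr)\,\di r\;.
\end{equation}
For $\tau=k!$ the integrand equals $\cos x$ outside a set of $r$ of measure
at most $1/k+|x|/k!$. Hence $\theta_{k!}(x)\to\cos x$ for every $x$, and
\begin{equation}
\norm{[f(H_o),W_{k!}^\dag(1)]\,\psi}\ \longrightarrow\
\norm{[f(H_o),\e^{\im\cos x}]\,\psi}\qquad\text{as }k\to\infty\;.
\end{equation}
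Take $f(H_o)=(H_o+\im)^{-1}$. A bounded operator which commutes with this
resolvent commutes with all translations, and $\e^{\im\cos x}$ does not. So
the limit is nonzero for some $\psi$, and \eqref{eq:limit} fails even in the
SOT, although $f\in C_o$.

\section{The Schr\"odinger picture}\label{sec:schr}

In Section~\ref{sec:SOT} we discarded the phases supplied by
Lemma~\ref{lem:phase}. Keeping them gives Theorem~2 of \cite{ES}.

\begin{thm}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that $H_o$ has pure
point spectrum. Let $\Omega_\infty(s)$ be the unitary evolution generated by
$\sum_E P_{\{E\}}\Lambda(s)P_{\{E\}}$, with $\Omega_\infty(0)=\1$. Then
$\e^{\im\tau sH_o}W_\tau(s)\to\Omega_\infty(s)$ in the SOT, uniformly in $s$.
\end{thm}

\begin{proof}
It suffices to fix $E$ and consider vectors in the range of $P=P_{\{E\}}$.
Taking the diagonal part of an operator does not increase its norm, so the
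bound \eqref{eq:stability} holds for $\Omega_\infty$ as well. We may
therefore assume again that $\Lambda$ is a step function and that each $C_j$
has finite spectrum. For $k=n,\dots,1$ and all $\psi\in\Ran P$ we have
\begin{equation}
T_n^\dag\cdots T_k^\dag\,\psi\ -\
\e^{-\im t_n(\tau E+C_n)}\cdots\e^{-\im t_k(\tau E+C_k)}\,\psi
\ \longrightarrow\ 0\;.
\end{equation}
This follows by descending induction on $k$: write $\psi$ as a finite sum of
eigenvectors of $C_k$ and apply Lemma~\ref{lem:phase} to each. For $k=1$ the
first term is $W_\tau(s)\psi$ and the second is
$\e^{-\im\tau sH_o}\Omega_\infty(s)\psi$.
\end{proof}

\end{document}
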